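\documentclass[aps,prd,amsmath,amssymb,onecolumn,notitlepage]{revtex4-1}
\usepackage{hyperref}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Equivalence between the Weyl-scalar and gauge-invariant graviton two-point functions in Kerr--de~Sitter and other type-D spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
In Minkowski and de~Sitter spaces the gauge-invariant graviton two-point function is known to reduce to that of the linearized Weyl tensor. Around a black hole this tensor is not gauge invariant, but its extreme components, the Teukolsky scalars $\psi_0$ and $\psi_4$, are. We show that on every simply connected four-dimensional Einstein spacetime of Petrov type D, with any cosmological constant, each gauge-invariant smearing of the graviton field equals a \emph{compactly supported} smearing of $\psi_0$ and $\psi_4$ plus a combination of finitely many fixed observables. For Kerr and Kerr--(anti-)de~Sitter black holes these observables are the linearized mass and angular momentum. In any state in which these charges vanish, the gauge-invariant graviton two-point function is therefore equivalent to the two-point functions of the Teukolsky scalars.
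\end{abstract}

\maketitle

\section{Introduction}

Gravitons around a rotating black hole are usually described by the linearized Weyl scalars $\psi_0$ and $\psi_4$, which are gauge invariant and obey decoupled wave equations on backgrounds of Petrov type D~\cite{Teukolsky,StewartWalker}. Their quantization was proposed in Ref.~\cite{CCH} and developed in Ref.~\cite{IulianoZahn}, and H\"afner and Klein have recently constructed a Hadamard Unruh state for Teukolsky fields on Kerr spacetime~\cite{HafnerKlein}. The observables of linearized gravity itself, however, are obtained by smearing the metric perturbation with arbitrary compactly supported transverse tensors~\cite{FewsterHunt}. One would like to know whether the two scalars account for all of them.

Higuchi showed that in Minkowski space and in the Poincar\'e patch of de~Sitter space every such observable is a compactly supported smearing of the linearized Weyl tensor~\cite{Higuchi}. Khavkine's study of the Calabi complex covers all backgrounds of constant curvature and identifies the topological obstruction~\cite{KhavkineCalabi}. When the background Weyl tensor is nonzero its linearization is gauge dependent, and the equivalence in this form is lost~\cite{HollandsWald}. Later work has instead found complete sets of local invariants for particular backgrounds: cosmological spacetimes~\cite{FHH,FHK}, spherical black holes~\cite{KhavkineCompat} and Kerr spacetime~\cite{AB,AABKW}. The set for Kerr contains two complex scalars of third differential order in addition to $\psi_0$, $\psi_4$ and the linearized Ricci tensor.

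There are also classical results involving $\psi_0$ and $\psi_4$ alone. Wald showed that a perturbation of Kerr spacetime for which both vanish is, up to gauge, a change of mass, angular momentum, NUT charge and acceleration, the last two being singular on the axis~\cite{Wald73} (see also Ref.~\cite{AHW}). This uniqueness theorem does not provide compactly supported smearing functions. Neither do the metric reconstruction schemes that integrate transport equations along null rays~\cite{GHZ,HollandsToomani,LiYunes}. The identity of Ref.~\cite{AAB} is local, but it recovers only the Lie derivative of the perturbation along a Killing vector.

In this paper we determine exactly which graviton observables are compactly supported smearings of $\psi_0$ and $\psi_4$. The result holds on every Einstein spacetime of type D, with any cosmological constant and any topology, and it needs no mode expansion or boundary condition. For black holes of the Kerr--(anti-)de~Sitter family we find that only the mass and angular momentum have to be added. To our knowledge this representation is new even for Kerr spacetime.

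Sec.~\ref{gauge-inv} defines the two-point functions to be compared. General type-D spacetimes are treated in Sec.~\ref{typeD} and black holes in Sec.~\ref{KdS}. Sec.~\ref{discuss} describes consequences and limitations. The Appendix derives an off-shell form of the type-D equations, on which Sec.~\ref{typeD} rests.

\section{Gauge-invariant graviton and Weyl-scalar two-point functions} \label{gauge-inv}

Let $(\cM,g)$ be a connected, oriented and time-oriented four-dimensional spacetime with $R_{ab}=\Lambda g_{ab}$, whose Weyl tensor is of type D at every point. All fields are smooth, and a dot denotes linearization in the direction of a metric perturbation $h_{ab}$. We write $E_{ab}(h)$ for the linearization of $G_{ab}+\Lambda g_{ab}$ and put
\begin{equation}
K(w)_{ab}:=\nabla_aw_b+\nabla_bw_a,\qquad (f,h):=\int d^4x\sqrt{-g}\,f^{ab}h_{ab}.
\end{equation}
The operator $E$ is formally self-adjoint and $E(K(w))=0$. By a \emph{test tensor} we mean a real, symmetric, compactly supported $f^{ab}$ with $\nabla_af^{ab}=0$. The last condition says that $(f,K(w))=0$ for all $w$.

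If $\cM$ is globally hyperbolic, the algebra of Fewster and Hunt~\cite{FewsterHunt} is generated by Hermitian operators $\hat h(f)$ that are linear in the test tensor $f$. They satisfy $\hat h(E(\gamma))=0$ for compactly supported $\gamma_{ab}$. The commutator $[\hat h(f),\hat h(f')]$ is a fixed multiple of $(f,h')$, where $h'$ is a solution of $E(h')=0$ determined by $f'$ and supported in the union of the causal future and past of the support of $f'$. The gauge-invariant two-point function of a state is
\begin{equation}
G_g(f^{(1)},f^{(2)})=\langle\omega|\hat h(f^{(1)})\hat h(f^{(2)})|\omega\rangle .
\end{equation}
Global hyperbolicity will be needed only in statements about operators.

Let $(l,n,m,\bar m)$ be a local principal null tetrad, and put $B^{ab}=l^{[a}m^{b]}$ and $B'^{ab}=n^{[a}\bar m^{b]}$. The Teukolsky scalars are
\begin{equation}
\psi_0=\dot C_{abcd}B^{ab}B^{cd},\qquad \psi_4=\dot C_{abcd}B'^{ab}B'^{cd}.
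\end{equation}
They are gauge invariant, and they equal the linearized Newman--Penrose scalars $\dot\Psi_0$ and $\dot\Psi_4$ however the tetrad is perturbed~\cite{Teukolsky,StewartWalker}. We call a tensor \emph{extreme} if locally it has the form
\begin{equation}
V^{abcd}={\rm Re}\,(V_0B^{ab}B^{cd}+V_4B'^{ab}B'^{cd})
\end{equation}
with complex functions $V_0$ and $V_4$. This notion is independent of the principal tetrad. For a compactly supported extreme tensor we define
\begin{equation}
\psi(V):=\int d^4x\sqrt{-g}\,V^{abcd}\dot C_{abcd}=\int d^4x\sqrt{-g}\,{\rm Re}\,(V_0\psi_0+V_4\psi_4).
\end{equation}

Since $V^{abcd}$ is traceless and the background is Einstein,
$V^{abcd}\dot C_{abcd}=-2V^{abcd}\nabla_b\nabla_dh_{ac}+V^{abcd}R_{abc}{}^eh_{de}$.
The last term vanishes, because $B$ and $B'$ are eigenbivectors of the Riemann tensor and $B^{cd}B_c{}^e=B'^{cd}B'_c{}^e=0$. Hence
\begin{equation}
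\psi(V)=-2(f_V,h),\qquad f_V^{ac}:=\nabla_{(b}\nabla_{d)}V^{abcd}. \label{fV}
\end{equation}
Gauge invariance shows that $f_V$ is a test tensor, and the quantized Weyl scalars are $\hat\psi(V):=-2\hat h(f_V)$. Our task is to find out which test tensors can be written as $f_V+E(\gamma)$.

\section{Equivalence in type-D spacetimes} \label{typeD}

We call a perturbation $k_{ab}$ \emph{silent} if $E(k)=0$ and $\psi_0=\psi_4=0$. No condition is placed on its support. Let $Z(\cM)$ be the space of silent perturbations on $\cM$ modulo those of the form $K(w)$. We prove the following statement in this section.

\smallskip
\emph{A test tensor $f^{ac}$ can be written as
\begin{equation}
f^{ac}=\nabla_{(b}\nabla_{d)}V^{abcd}+E^{ac}(\gamma), \label{aim}
\end{equation}
with $V$ extreme, $\gamma$ symmetric and both smooth and compactly supported in $\cM$, if and only if $(f,k)=0$ for every silent $k$. Moreover,
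\begin{equation}
\dim Z(\cM)\le 10+n_K+\dim H^1(\cM,\cK), \label{bound}
\end{equation}
where $\cK$ is the flat bundle whose parallel sections are the local Killing vectors and $n_K\le6$ is its rank.}
\smallskip

Eq.~(\ref{aim}) implies $\hat h(f)=-\frac12\hat\psi(V)$. If $\cM$ is simply connected, then $H^1(\cM,\cK)=0$, so the Weyl scalars and at most $16$ fixed observables span all the $\hat h(f)$.

The condition on $f$ is necessary by Eq.~(\ref{fV}). To prove that it is sufficient we work off shell, i.e.\ with arbitrary $h_{ab}$. For two linear differential expressions in $h$ we write $L(h)\approx L'(h)$ if $L(h)-L'(h)$ is obtained by applying linear differential operators with smooth coefficients to $E(h)$, $\psi_0$, $\psi_4$ and their complex conjugates. By a partition of unity it is enough to check this locally. For two linear functionals of $h$ we use the symbol $\equiv$ if they differ by $\psi(V)+(\gamma,E(h))$ with $V$ and $\gamma$ compactly supported. Integration against a compactly supported field turns $\approx$ into $\equiv$, and Eq.~(\ref{aim}) is the statement $(f,h)\equiv0$.

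We first replace the equations for a silent perturbation by a first-order system. For tensors constructed locally from metrics close to $g$, let $S\simeq S'$ mean that $S=S'$ on the background and $\dot S\approx\dot S'$. In the Appendix we construct a collection $z=(Y,\xi,U)$ of such tensors, with $20$ real components, which satisfy
\begin{equation}
R_{IJKL}\simeq\mathcal R_{IJKL}(z),\qquad \nabla_Iz\simeq\mathcal F_I(z) \label{closure}
\end{equation}
in an orthonormal coframe $e^I$. Here $\mathcal R$ and $\mathcal F$ are smooth Lorentz-covariant functions. For \emph{every} $z$ near its background value, $\mathcal R(z)$ is a curvature tensor of type D with Ricci tensor $\Lambda\eta_{IJ}$. Thus the background solves the following structure equations, which are of the kind studied by Cartan (see Ref.~\cite{Bryant}):
\begin{align}
de^I+\Gamma^I{}_J\wedge e^J&=0,\nonumber\\
d\Gamma^{IJ}+\Gamma^I{}_K\wedge\Gamma^{KJ}&=\tfrac12\mathcal R^{IJ}{}_{KL}(z)\,e^K\wedge e^L, \label{Cartan}\\
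dz+\Gamma\cdot z&=\mathcal F_I(z)\,e^I.\nonumber
\end{align}
The product $\Gamma\cdot z$ denotes the action of the Lorentz algebra.

We linearize these equations with $e$, $\Gamma$ and $z$ treated as independent. The pair $A=(\dot e,\dot\Gamma)$ is a one-form with values in the rank-$10$ bundle $\cA$ of pairs $s=(w^I,\lambda^{IJ})$ with $\lambda$ antisymmetric. Different local determinations of $z$ differ by constant phases, under which Eqs.~(\ref{Cartan}) are covariant, so $u=\dot z$ is a section of a globally defined bundle $\cB$ of rank $20$. We define connections $D$ on $\cA$ and $\cB$ and bundle maps $\varrho$ and $\Theta$ by
\begin{align}
Ds&:=(\nabla w^I-\lambda^I{}_Je^J,\ \nabla\lambda^{IJ}+R^{IJ}{}_{KL}w^Ke^L),&
Du&:=\nabla u-(\mathcal F'_Iu)\,e^I,\nonumber\\
\varrho s&:=w^I\nabla_Iz-\lambda\cdot z,&
\Theta u&:=\big(0,\ \tfrac12(\mathcal R'u)^{IJ}{}_{KL}e^K\wedge e^L\big),
\end{align}
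where the primes are derivatives with respect to $z$ on the background. The connection on $\cA$ is that of Killing transport~\cite{Kostant,Geroch}. With $D$ extended to forms as an exterior derivative, the linearization of Eqs.~(\ref{Cartan}) is
\begin{equation}
DA=\Theta u,\qquad Du=\varrho A. \label{linear}
\end{equation}
Let $\mathsf h[A]_{ab}:=2\eta_{IJ}e^I_{(a}\dot e^J_{b)}$ be the metric perturbation defined by $A$. We need three properties of this system.

(a) Given any $h$, take $\dot e^I=\frac12h^I{}_Je^J$, and let $\dot\Gamma$ and $\dot z$ be the induced variations of the Levi-Civita connection and of the components of $z$. This defines differential operators $A(h)$ and $u(h)$ with $\mathsf h[A(h)]=h$. By Eq.~(\ref{closure}) they satisfy Eqs.~(\ref{linear}) with $=$ replaced by $\approx$.

(b) If $(A,u)$ solves Eqs.~(\ref{linear}), then $\mathsf h[A]$ is silent. Indeed, to first order in $\varepsilon$ the connection $\Gamma+\varepsilon\dot\Gamma$ is torsion free for the coframe $e+\varepsilon\dot e$ and has curvature $\mathcal R(z+\varepsilon u)$, which is Einstein and of type D.

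(c) Eqs.~(\ref{Cartan}) are invariant under diffeomorphisms and local Lorentz transformations. Their infinitesimal action on the background is $(A,u)=(Ds,\varrho s)$, which therefore solves Eqs.~(\ref{linear}) for every section $s$ of $\cA$:
\begin{equation}
DDs=\Theta\varrho s,\qquad D\varrho s=\varrho Ds. \label{gauge}
\end{equation}
We have $\mathsf h[Ds]=K(w)$. Conversely, for $h=K(w)$ the pair $(A(h),u(h))$ equals $(Ds,\varrho s)$ with $\lambda_{IJ}=\nabla_{[J}w_{I]}$.

The second of Eqs.~(\ref{gauge}) says that $\varrho$ is parallel. Hence it has constant rank on all of $\cM$, including any horizons and symmetry axes, and the subbundles $\cK:=\ker\varrho$ and $\cI:={\rm im}\,\varrho$ are preserved by $D$. By the first of Eqs.~(\ref{gauge}) the connection is flat on $\cK$, and by (c) the parallel sections of $\cK$ correspond exactly to the Killing vectors. An element of $\cK$ with $w=0$ fixes $Y$, whose stabilizer in the Lorentz group is two-dimensional, so $n_K\le6$.

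Next we remove the gauge freedom that acts algebraically. This step is modeled on the reduction of the Killing operator to a flat connection in Ref.~\cite{KhavkineCompat}. Choose complementary subbundles, so that $\cA=\cK\oplus\mathcal C$ and $\cB=\cI\oplus\cN$. The bundle $\cN\cong\cB/\cI$ has rank $10+n_K$. Let $j:\cB\to\mathcal C$ be the inverse of $\varrho|_{\mathcal C}$ on $\cI$ and zero on $\cN$. For a section $y$ of $\cN$ we define
\begin{equation}
\bar Dy:=(1-\varrho j)Dy,\qquad \beta y:=jDy,\qquad \Upsilon y:=\Theta y-D(\beta y)-\beta\wedge\bar Dy.
\end{equation}
The Leibniz rule shows that $\bar D$ is a connection on $\cN$ and that $\beta$ and $\Upsilon$ contain no derivatives of $y$. If $b$ is a $\cK$-valued one-form and $(A,u)=(b+\beta y,y)$, then
\begin{equation}
Du-\varrho A=\bar Dy,\qquad DA-\Theta u=Db-\Upsilon y-\beta\wedge\bar Dy. \label{substitute}
\end{equation}
By (b), the perturbation $\mathsf h[b+\beta y]$ is therefore silent whenever
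\begin{equation}
\bar Dy=0,\qquad Db=\Upsilon y. \label{reduced}
\end{equation}

For arbitrary $h$ we now put
\begin{equation}
s(h):=ju(h),\quad y(h):=u(h)-\varrho s(h),\quad A'(h):=A(h)-Ds(h),\quad b(h):=(1-j\varrho)A'(h).
\end{equation}
Then $y(h)$ is $\cN$-valued and $b(h)$ is $\cK$-valued. By (c), $y(K(w))=0$. By (a) and (c), the pair $(A'(h),y(h))$ satisfies Eqs.~(\ref{linear}) with $\approx$. Applying $j$ to the second of these equations gives $j\varrho A'(h)\approx\beta y(h)$, i.e.\ $A'(h)\approx b(h)+\beta y(h)$. Using Eq.~(\ref{substitute}) we obtain
\begin{gather}
\bar Dy(h)\approx0,\qquad Db(h)\approx\Upsilon y(h), \label{offshell}\\
h\approx K(w(h))+\mathsf h[b(h)+\beta y(h)], \label{decompose}
\end{gather}
where $w(h)$ is the vector part of $s(h)$.

Let $\cS$ be the space of $\bar D$-parallel sections of $\cN$ over $\cM$. Its dimension is at most $10+n_K$. If $k$ is silent, then $y(k)\in\cS$. If in addition $y(k)=0$, then $b(k)$ is closed, and if $b(k)$ is exact, then Eq.~(\ref{decompose}) and (c) show that $k$ is pure gauge. This proves Eq.~(\ref{bound}). It also shows that \emph{on a simply connected region a silent $k$ with $y(k)=0$ is pure gauge.}

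To pass to compact supports we use two duality statements. The first is Poincar\'e duality with coefficients in a flat bundle: integration identifies $H^p(\cM,\cK)$ with the algebraic dual of $H_c^{4-p}(\cM,\cK^*)$ (see, e.g., Refs.~\cite{BottTu,KhavkineCalabi}). Thus, a compactly supported form that annihilates all closed forms of complementary degree has a compactly supported primitive, and a form that annihilates all closed compactly supported forms is exact.

The second statement concerns $\bar D$, which need not be flat. \emph{If $c$ is a compactly supported $\cN^*$-valued four-form with $\int c\,y=0$ for all $y\in\cS$, then $c=\bar Dc_3$ for a compactly supported three-form $c_3$.} To prove this, let $\ell$ be any linear functional on compactly supported four-forms, not assumed continuous, that vanishes on all $\bar Dc_3$. It suffices to show that $\ell$ is integration against a smooth section. That section is then parallel, so $\ell(c)=0$ for every such $\ell$, which is the assertion.

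By a partition of unity we may work on a coordinate cube, where the hypothesis reads $\ell(\partial_ic-c\,\Omega_i)=0$ for all $i$ and all compactly supported row vectors $c$. Here $\Omega_i$ are the connection matrices. We use induction on the dimension of the cube, dimension zero being trivial. Choose a frame with $\Omega_1=0$ and a compactly supported function $\chi(x^1)$ with unit integral. The difference $c-\chi\int c\,dx^1$ is the $x^1$-derivative of a compactly supported function, so $\ell(c)=\ell'(\int c\,dx^1)$, where $\ell'(c'):=\ell(\chi c')$. Taking $c=\chi c'$ in the hypothesis, we find for $i\ge2$
\begin{equation}
\ell'\Big(\partial_ic'-c'\int\chi\,\Omega_i\,dx^1\Big)=0 .
\end{equation}
This is the same hypothesis for a connection in one dimension fewer. Hence $\ell'$ is given by a smooth function, and so is $\ell$.

We can now prove Eq.~(\ref{aim}). Let the test tensor $f$ annihilate all silent perturbations. Define a $\cK^*$-valued three-form $\mu_3$ and an $\cN^*$-valued four-form $c$, both compactly supported, by
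\begin{equation}
(f,\mathsf h[b+\beta y])=\int(\mu_3\wedge b+c\,y)
\end{equation}
for all $b$ and $y$. If $Db=0$, then $\mathsf h[b]$ is silent, so $\int\mu_3\wedge b=0$. Hence $\mu_3=D\mu_2$ with $\mu_2$ compactly supported. We extend $\mu_2$ to an $\cA^*$-valued form by letting it vanish on $\mathcal C$, and define
\begin{equation}
L(y):=\int(c\,y-\mu_2\wedge\Upsilon y).
\end{equation}
An integration by parts gives
\begin{equation}
(f,\mathsf h[b+\beta y])=L(y)-\int\mu_2\wedge(Db-\Upsilon y).
\end{equation}
This has two consequences. First, $(f,h)\equiv L(y(h))$ by Eqs.~(\ref{offshell}) and (\ref{decompose}). Second, $L(y)=0$ whenever $y$ belongs to a solution $(b,y)$ of Eqs.~(\ref{reduced}).

Now consider the functionals $L_\mu(y):=\int\mu\wedge\Upsilon y$, where $\mu$ is any compactly supported $\cA^*$-valued two-form whose restriction to $\cK$ is closed. They form a vector space, and
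\begin{equation}
L_\mu(y(h))\equiv\int\mu\wedge Db(h)=0.
\end{equation}
Suppose that $y\in\cS$ is annihilated by every $L_\mu$. The forms $\mu$ that vanish on $\cK$ show that $\Upsilon y$ is $\cK$-valued, and the others show by Poincar\'e duality that $\Upsilon y=Db$ for some $\cK$-valued $b$. Therefore $L(y)=0$. Since $\cS$ is finite-dimensional, it follows that $L$ agrees on $\cS$ with one of the $L_\mu$. The second duality statement then gives $L(y)-L_\mu(y)=\int c_3\wedge\bar Dy$ for all sections $y$, with $c_3$ compactly supported. We conclude that
\begin{equation}
(f,h)\equiv L_\mu(y(h))+\int c_3\wedge\bar Dy(h)\equiv0,
\end{equation}
which proves Eq.~(\ref{aim}).

\section{Equivalence in Kerr--(anti-)de~Sitter spacetime} \label{KdS}

We use the Pleba\'nski--Demia\'nski metrics~\cite{PD} in the form of Eqs.~(5) and (6) of Ref.~\cite{GP}, with the parameters relabeled:
\begin{gather}
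ds^2=\frac{1}{(1-\alpha xr)^2}\left[-\frac{\Delta}{\Sigma}(d\tau+ax^2d\sigma)^2+\frac{X}{\Sigma}(a\,d\tau-r^2d\sigma)^2+\frac{\Sigma}{\Delta}dr^2+\frac{\Sigma}{X}dx^2\right], \label{PDmetric}\\
X=(1-x^2)(1+\tfrac13\Lambda a^2x^2)+2\nu x+2\alpha Mx^3-\alpha^2a^2x^4,\nonumber\\
\Delta=(r^2+a^2)(1-\tfrac13\Lambda r^2)-2Mr-2\alpha\nu r^3-\alpha^2r^4,\qquad \Sigma=r^2+a^2x^2.\nonumber
\end{gather}
They satisfy $R_{ab}=\Lambda g_{ab}$ and are of type D. We assume only that $M\neq0$ and $\Xi:=1+\Lambda a^2/3>0$. The Kerr--(anti-)de~Sitter metric in Boyer--Lindquist coordinates is the case $\alpha=\nu=0$ with $x=\cos\theta$, $\sigma=\phi/\Xi$ and $\tau=t-a\phi/\Xi$. As is well known, it has $n_K=2$ if $a\ne0$ and $n_K=4$ if $a=0$. Let $\cM_0$ be the product of the $(\theta,\phi)$-sphere with an open rectangle in the $(t,r)$-plane on which $r\Delta\neq0$, equipped with this metric.

For each Killing vector $v$ there is a two-form $\mathbf k_v(h)$, linear in $v$ and in $h$, whose exterior derivative is a constant multiple of the dual of $v^aE_{ab}(h)$~\cite{AbbottDeser,IyerWald}. If $E(h)=0$, its integral over a sphere depends only on the homology class of the sphere and is the linearized charge associated with $v$. Fix a function $\chi(t,r)$ with unit integral and compact support in the rectangle, and define a compactly supported symmetric tensor $q_v$ by
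\begin{equation}
(q_v,h):=\int\chi\,dt\wedge dr\wedge\mathbf k_v(h). \label{charge}
\end{equation}
The charge of $K(w)$ vanishes, because $w$ can be left unchanged near one sphere and set to zero near another. Hence $q_v$ is a test tensor. The operators $\hat Q_v:=\hat h(q_v)$ are the linearized mass and angular momentum. We prove the following statement in this section.

\smallskip
\emph{Let $\cM$ be a simply connected Einstein spacetime of type D that contains $\cM_0$. Then every test tensor on $\cM$ can be written as
\begin{equation}
f^{ac}=\nabla_{(b}\nabla_{d)}V^{abcd}+E^{ac}(\gamma)+q_v^{ac}, \label{aim2}
\end{equation}
with $V$ and $\gamma$ as in Eq.~(\ref{aim}) and $v$ a Killing vector. If $\cM$ is globally hyperbolic with Cauchy surfaces $\mathbb R\times S^2$, then the $\hat Q_v$ commute with all $\hat h(f)$.}
\smallskip

The support of $f$ may meet the horizons and the axis. The main step is to show that the charges separate the elements of $Z(\cM_0)$. For $\Lambda=0$ this is essentially Wald's theorem~\cite{Wald73,AHW}. We give a proof for all $\Lambda$, in which, as in Ref.~\cite{Wald73}, regularity on the axis excludes NUT charge and acceleration.

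Let $\tilde Z$ be the space of sections of $\cN\cong\cB/\cI$ over $\cM_0$ that are \emph{locally} of the form $y(k)$ with $k$ silent. These sections are parallel. Since $\cM_0$ is simply connected, the map $y$ identifies $Z(\cM_0)$ with a subspace of $\tilde Z$. We first show that
\begin{equation}
\dim\tilde Z\le2n_K. \label{upper}
\end{equation}
On the background $\Psi_2=-M(r-iax)^{-3}$. With the real cube root of $M$, Eq.~(\ref{xi-explicit}) shows that the vector $\xi$ is a \emph{real} constant multiple of $\partial_\tau$. The component $\eta:={\rm Im}\,\dot\xi$ of $u$ therefore vanishes on $\cI$ and depends only on $y$. By Eq.~(\ref{dxi}) we have $\nabla_{(a}{\rm Im}\,\xi_{b)}\simeq0$, so $\eta$ is a Killing vector for each $y\in\tilde Z$. Thus the linear map $y\mapsto\eta$ has rank at most $n_K$.

Suppose that $\eta=0$. Then $\nabla_a\xi_b$ is real to first order, and Eq.~(\ref{dxi}) fixes $\dot U_{A'B'}$ to be the complex conjugate of the variation of $-\frac12(\zeta^{-3}+\Lambda/3)Y_{AB}$, which is determined by $\dot Y$. Hence $u(k)$ lies in a subbundle $\cB_0$ of rank $10$, parametrized by $\dot Y$ and ${\rm Re}\,\dot\xi$. This applies in particular to $k=K(w)$, so $\cI\subset\cB_0$. The parallel section $y$ thus takes values in $\cB_0/\cI$, which has rank $10-(10-n_K)=n_K$. This proves Eq.~(\ref{upper}).

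Next we show that
\begin{equation}
\dim\big(\tilde Z/Z(\cM_0)\big)\ge n_K. \label{lower}
\end{equation}
Let $\cM_+$ and $\cM_-$ be the contractible regions $\theta\ne\pi$ and $\theta\neq0$ of $\cM_0$. Suppose that $k^\pm$ are silent on $\cM_\pm$ and that on the overlap
\begin{equation}
k^+-k^-=K(\phi\,v) \label{jump}
\end{equation}
for a Killing vector $v$. Since $y$ is a local gauge-invariant operator, the sections $y(k^\pm)$ fit together to give an element of $\tilde Z$. This element can lie in $Z(\cM_0)$ only if $v=0$. To see this, suppose that it equals $y(k)$ with $k$ silent on $\cM_0$. Then $k^\pm-k=K(w_\pm)$ on $\cM_\pm$, so $\phi v-w_++w_-$ is a Killing vector on the universal cover of the overlap. Every local Killing vector extends to $\cM_0$, because $\cK$ is flat and $\cM_0$ is simply connected. Hence this vector is single-valued, which forces $v=0$.

We obtain such pairs by putting $(\nu,\alpha)=\varepsilon(\dot\nu,\dot\alpha)$ in Eq.~(\ref{PDmetric}). Let $x_\pm$ be the simple zeros of $X$ near $\pm1$, let $c_\pm:=2/|X'(x_\pm)|$, and substitute on $\cM_\pm$
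\begin{equation}
x=\cos\theta+x_\pm\mp1,\qquad \sigma=c_\pm\phi,\qquad \tau=t-ax_\pm^2c_\pm\phi .
\end{equation}
Then $d\tau+ax^2d\sigma=dt+ac_\pm(x^2-x_\pm^2)d\phi$ and $a\,d\tau-r^2d\sigma=a\,dt-c_\pm(r^2+a^2x_\pm^2)d\phi$. Near $\theta=0$ the metric coefficients on $\cM_+$ are smooth functions of $r$ and $\theta^2$, and $X=\theta^2/c_++O(\theta^4)$. It follows that $g_{t\phi}=O(\theta^2)$ and $g_{\phi\phi}=\theta^2g_{\theta\theta}+O(\theta^4)$, so the metric is smooth there. The same holds on $\cM_-$ at $\theta=\pi$. The $\varepsilon$-derivatives $k^\pm$ of these two families at $\varepsilon=0$ are silent.

The polynomial $X$ is unchanged when $x$ and $\varepsilon$ both change sign. Hence $\dot x_-=\dot x_+$ and $\dot c_-=-\dot c_+$, and comparing the two substitutions gives Eq.~(\ref{jump}) with
\begin{equation}
v=2\dot c_+(\partial_\sigma-a\partial_\tau)-4a\,\Xi^{-1}\dot x_+\partial_\tau .
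\end{equation}
On the background $X'(1)=-2\Xi$, and we find
\begin{equation}
\dot x_+=\frac{\dot\nu+M\dot\alpha}{\Xi},\qquad \dot c_+=\frac{2\dot\nu+6M\dot\alpha+X''(1)\,\dot x_+}{2\Xi^2}.
\end{equation}
If $a\ne0$, then $v=0$ requires $\dot\nu+M\dot\alpha=\dot\nu+3M\dot\alpha=0$, i.e.\ $\dot\nu=\dot\alpha=0$. This proves Eq.~(\ref{lower}) for $a\neq0$.

If $a=0$, the choice $(\dot\nu,\dot\alpha)=(0,1)$ gives $v=4M\partial_\phi$. Linearizing the Taub--NUT--(anti-)de~Sitter metric (Sec.~4.2 of Ref.~\cite{GP}) in the NUT parameter gives a second pair, $k^\pm=r^{-2}\Delta\,(\cos\theta\mp1)\,dt\,d\phi$, with $v=\partial_t$. The two pairs define linearly independent elements of $\tilde Z/Z(\cM_0)$, which is a real representation of $SO(3)$. Both are invariant under rotations about the axis, and the first changes sign under the rotation $(\theta,\phi)\mapsto(\pi-\theta,-\phi)$. In each irreducible representation the axially symmetric vectors form a one-dimensional subspace. Hence there are at least two irreducible summands, one of which is nontrivial, and the dimension is at least $1+3=n_K$. This completes the proof of Eq.~(\ref{lower}).

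Eqs.~(\ref{upper}) and (\ref{lower}) give $\dim Z(\cM_0)\le n_K$. On the other hand, variations of $M$ and $a$ are silent perturbations on $\cM_0$. For any $\Lambda$, their charges with respect to suitable time-translation and axial Killing vectors are the variations of $M/\Xi^2$ and $aM/\Xi^2$~\cite{Hajian}. The Jacobian of these two functions with respect to $(M,a)$ is $M/\Xi^4\ne0$. For $a=0$ we also include the rotated copies of the variation of $a$. In both cases the $n_K$ charges take arbitrary values on $Z(\cM_0)$. Therefore $\dim Z(\cM_0)=n_K$, and a silent perturbation on $\cM_0$ with vanishing charges is pure gauge.

Now let $k$ be silent on $\cM$, with $(q_v,k)=0$ for all $v$. The parallel section $y(k)$ vanishes on $\cM_0$ and hence everywhere, so $k$ is pure gauge on $\cM$. Thus the functionals $(q_v,\cdot)$ span the dual of $Z(\cM)$. For any test tensor $f$ we can therefore choose $v$ so that $f-q_v$ annihilates all silent perturbations, and Eq.~(\ref{aim2}) follows from Eq.~(\ref{aim}).

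Finally, suppose that $\cM$ has a Cauchy surface $\mathbb R\times S^2$. The commutator $[\hat Q_v,\hat h(f')]$ is proportional to the charge of a solution $h'$ whose support meets this surface in a compact set. The spheres in Eq.~(\ref{charge}) are homologous to a multiple of a sphere in the Cauchy surface lying outside that set. The charge of $h'$ is therefore zero, and $\hat Q_v$ is central as claimed.

In terms of operators, Eq.~(\ref{aim2}) reads
\begin{equation}
\hat h(f)=-\tfrac12\hat\psi(V)+\hat Q_v. \label{operator}
\end{equation}
For gravitons that leave the mass and angular momentum of the hole unchanged to linear order we have $\hat Q_v|\omega\rangle=0$. In such a state, for all test tensors,
\begin{align}
G_g(f^{(1)},f^{(2)})=\frac14\int d^4x\sqrt{-g(x)}\int d^4x'\sqrt{-g(x')}\,&V^{(1)abcd}(x)V^{(2)a'b'c'd'}(x')\nonumber\\
&\times\langle\omega|\hat C_{abcd}(x)\hat C_{a'b'c'd'}(x')|\omega\rangle , \label{final}
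\end{align}
where $\hat C_{abcd}$ is the linearized Weyl tensor of $\hat h$. Only $\hat\psi_0$, $\hat\psi_4$ and their adjoints appear on the right-hand side. If the charges have definite nonzero values, Eq.~(\ref{final}) holds for the connected two-point functions.

\section{Discussion} \label{discuss}

We have extended the equivalence found in Ref.~\cite{Higuchi} from conformally flat backgrounds to all Einstein backgrounds of type D, with two of the five Weyl scalars in place of the full tensor. The observables that are left out are exactly those that detect a silent perturbation. In the exterior of a Kerr or Kerr--de~Sitter black hole, and in its globally hyperbolic extensions with the same topology, the whole algebra of linearized gravity is generated by the Teukolsky scalars and the central charges $\hat Q_v$. In particular, the third-order invariants of Refs.~\cite{AB,AABKW} add only these charges once the field equations are imposed.

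The list of generators cannot be shortened in general. The variations of $M$ and $a$ are silent throughout the exterior and carry charge, so no $q_v$ with $v\neq0$ has the form~(\ref{aim}) there. Schwarzschild spacetime also has infinitely many algebraically special perturbations with $\psi_0=0$ and linearly independent $\psi_4$~\cite{CouchNewman}, so one of the scalars cannot be traded for finitely many observables.

The statement of Sec.~\ref{typeD} applies to any connected open subset of a type-D spacetime. Hence $V$ and $\gamma$ can be supported in a given connected neighborhood of the support of $f$ precisely when $f$ annihilates the silent perturbations on that neighborhood. The representation~(\ref{operator}) is also compatible with time translations. A translation changes $\chi\,dt\wedge dr$ by the exterior derivative of a compactly supported one-form, and so changes $q_v$ only by a term $E(\gamma)$. Translating $f^{(1)}$ in Eq.~(\ref{final}) thus amounts to translating $V^{(1)}$. Any late-time decay rate valid for the smeared Teukolsky correlators is then valid for all gauge-invariant graviton correlators.

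Our proof gives no closed formula for $V$, which is not unique, and it does not construct states. It does show that a graviton state with vanishing charges is determined by its Teukolsky correlators. It would be worthwhile to decide whether the Unruh state of Ref.~\cite{HafnerKlein} respects all the relations among the $\hat\psi(V)$ in the graviton algebra. If it does, Eq.~(\ref{operator}) turns it into a state for linearized gravity on Kerr spacetime.

\appendix

\section*{Appendix: Off-shell closure of the type-D equations}

Here we derive Eq.~(\ref{closure}). For exact solutions the steps below are the classical constructions of the Killing spinor~\cite{WalkerPenrose} and its Killing vector~\cite{HughstonSommers}. We need them with $=$ replaced by $\simeq$. If $S\simeq0$, then $\nabla S\simeq0$ and $S\otimes T\simeq0$ for any tensor $T$ constructed from the metric, because the extra terms in the linearization contain the background value of $S$. Relations $\simeq$ can therefore be differentiated, multiplied and contracted like equations. We use the spinor conventions of Ref.~\cite{PenroseRindler}. Their opposite overall sign of the metric does not affect the form of Eq.~(\ref{closure}). The Ricci spinor and the Newman--Penrose curvature scalar satisfy $\Phi_{ABA'B'}\simeq0$ and $\Lambda_{\rm NP}\simeq\Lambda/6$.

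On the background, $-2\Psi_2$ is a simple eigenvalue of $\Psi_{ABCD}$ acting on symmetric spinors, with non-null eigenspinor $o_{(A}\iota_{B)}$. This eigenvalue and its eigenspinor continue smoothly to nearby metrics. Every nearby metric thus has a local normalized dyad with $\Psi_1=\Psi_3=0$, in which $\Psi_0\simeq\Psi_4\simeq0$. We define
\begin{equation}
\zeta:=\Psi_2^{-1/3},\qquad Y_{AB}:=\zeta\,o_{(A}\iota_{B)}.
\end{equation}
The spinor $Y_{AB}$ is determined by the metric up to a constant sixth root of unity. Since $\zeta^2=-2Y_{AB}Y^{AB}$, the scalar $\zeta$ is a smooth function of $Y$ near the background value, and
\begin{equation}
\Psi_{ABCD}\simeq6\zeta^{-5}Y_{(AB}Y_{CD)}. \label{Weyl-Y}
\end{equation}
The right-hand side is of type D for every non-null $Y$. Adding the constant-curvature term defines $\mathcal R(z)$ and gives the first of Eqs.~(\ref{closure}).

The Bianchi identity gives $\nabla^{AA'}\Psi_{ABCD}\simeq0$. In terms of the spin coefficients $\kappa$, $\sigma$, $\rho$ and $\tau$, its eight components are
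\begin{equation}
\kappa\simeq0,\qquad\sigma\simeq0,\qquad l^a\nabla_a\Psi_2\simeq3\rho\Psi_2,\qquad m^a\nabla_a\Psi_2\simeq3\tau\Psi_2
\end{equation}
and the four relations obtained by the prime operation, which exchanges the two dyad directions. The eight components of $\nabla_{A'(A}Y_{BC)}$ are constant multiples of $\zeta\kappa$, $\zeta\sigma$, $(l^a\nabla_a+\rho)\zeta$, $(m^a\nabla_a+\tau)\zeta$ and their primed versions. Hence $\nabla_{A'(A}Y_{BC)}\simeq0$, or
\begin{equation}
\nabla_{AA'}Y_{BC}\simeq\epsilon_{AB}\xi_{CA'}+\epsilon_{AC}\xi_{BA'},\qquad \xi_{CA'}:=-\tfrac13\nabla^B{}_{A'}Y_{BC}. \label{dY}
\end{equation}
Contracting with $Y^{BC}$ and solving for the complex vector $\xi_a$, we find on the background
\begin{equation}
\xi_a=\tfrac12(l_an^b-n_al^b-m_a\bar m^b+\bar m_am^b)\nabla_b\zeta. \label{xi-explicit}
\end{equation}

Next we apply the Ricci identities to Eq.~(\ref{dY}), with $\Box_{AB}=\nabla_{X'(A}\nabla_{B)}{}^{X'}$ and its conjugate $\Box_{A'B'}$. Up to terms $\simeq0$, the spinor $\Box_{A'B'}Y_{BC}$ equals $-2$ times the part of $\nabla_{BA'}\xi_{CB'}$ that is symmetric in both pairs of indices. It is also linear in $\Phi_{ABA'B'}$, so the traceless part of $\nabla_{(a}\xi_{b)}$ is $\simeq0$. With $t_{AB}:=\nabla_{AX'}\xi_B{}^{X'}$, Eq.~(\ref{dY}) further gives
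\begin{equation}
\epsilon^{AB}\Box_{DA}Y_{BC}\simeq2t_{(DC)}+\tfrac32\epsilon_{DC}\,t_A{}^A .
\end{equation}
By the Ricci identity the left-hand side is
$\Psi_{DCAB}Y^{AB}-4\Lambda_{\rm NP}Y_{DC}\simeq-2(\zeta^{-3}+\Lambda/3)Y_{DC}$,
which is symmetric. Therefore $t_A{}^A\simeq0$ and
\begin{equation}
\nabla_{AA'}\xi_{BB'}\simeq-\tfrac12\big(\zeta^{-3}+\tfrac13\Lambda\big)Y_{AB}\,\epsilon_{A'B'}+\epsilon_{AB}\,U_{A'B'},\qquad U_{A'B'}:=\tfrac12\nabla_{X(A'}\xi^X{}_{B')}. \label{dxi}
\end{equation}
In particular, $S_{ab}:=\nabla_{(a}\xi_{b)}\simeq0$.

Finally, for any vector field the combination $\nabla_a\nabla_b\xi_c-(\nabla_aS_{bc}+\nabla_bS_{ac}-\nabla_cS_{ab})$ is a contraction of the Riemann tensor with $\xi$. By Eq.~(\ref{Weyl-Y}), $\nabla_aU_{B'C'}$ is therefore $\simeq$ a covariant function of $Y$ and $\xi$. Together with Eqs.~(\ref{dY}) and (\ref{dxi}), this is the second of Eqs.~(\ref{closure}) for $z=(Y_{AB},\xi_{AA'},U_{A'B'})$, which has $3+4+3$ complex components.

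\end{document}
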